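# A Superconducting Fluxoid-Parity Qubit Protected at Every Offset Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The persistent-current qubit is insensitive to background charges, but not to flux noise or relaxation. We show that a longer loop of the same junctions can be insensitive to all three. The loop has $2N$ ordinary junctions, two small junctions, and a capacitor across each diameter. From the full circuit Hamiltonian we prove that its level splitting, and the action of charge, flux and critical-current noise on the stored qubit, are exponentially small in $N$. This holds for every offset charge, every flux, and 10% errors in every element. We then connect $M$ loops in parallel near zero flux. At a fixed low temperature $T$, and with a fixed junction plasma frequency, the logical error in thermal equilibrium falls as $M^{-\gamma/T}$, again for every offset charge.

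## I. Introduction

A quantum memory must hide from its surroundings both the value of a bit and the phase between its two values. In a Josephson circuit the designer chooses most of the Hamiltonian and can try to build this protection in. Some parameters cannot be chosen, however. Each island carries an unknown offset charge, each loop picks up stray flux, and no element is made exactly as drawn.

Orlando *et al.* [1] dealt with the offset charges. Their loop has three junctions, one smaller than the others by a factor $\alpha$. At $E_J/E_c=80$ its levels are nearly independent of the gate charges, so no gate has to be tuned. Its two states carry opposite currents, and flux noise therefore acts on the qubit directly.

Here we keep the freedom from gate tuning and remove that weakness. The results are theorems about the lumped-circuit Hamiltonian. They concern scaling, and their practical limits are set out in Sec. VI.

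## II. Protected Josephson-Junction Qubits

The capacitively shunted flux qubit [2] and the fluxonium [3] are much more coherent than the original device. Such single-mode circuits do not suppress relaxation and dephasing together [4]. Single-loop $\cos2\varphi$ qubits trade charge noise against flux noise [5]. Three larger designs suppress both kinds of error exponentially, each at a cost.

*Rhombus arrays* [6] need a flux near half a quantum in every cell, and their tunneling amplitudes depend on the offset charges.

The *$0$–$\pi$ qubit* [7] needs no tuning, but it needs superinductors. If these are arrays of $N$ junctions, the standard estimates give an exponent $\sqrt{8E_J/E_c}$ for phase slips in the array [8] and an exponent at most of order $N\sqrt{E_c/E_J}$ for flux dispersion [9]. The smaller of the two is $O(\sqrt N)$, however large the shunt capacitors are.

Kitaev's *current mirror* [10] is a ring of identical junctions with capacitors across its diameters (see also Ref. [11]). Its exponent is proportional to $N$, but it relies on Coulomb blockade. The analysis of Weiss *et al.* [12] is perturbative and assumes offset charges near zero. To see that this matters, spread an offset of one Cooper pair evenly over a mirror with $N+1$ large capacitors. The compensating pair can then hop freely around the ring. At first order in $E_J$ it splits the logical states by $2E_J[1-\cos(\pi/(N+1))]$, which is only a power of $N$.

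At nonzero temperature, known self-correcting memories use engineered many-spin interactions [13]. The current mirror is instead predicted to deteriorate when it is made too long [12]. Lieu [14] has recently examined passive circuit memories, including one with polynomial protection against one of the two errors.

We have two goals. The first is an exponent proportional to the number of junctions, uniformly in all offset charges and fluxes. The second is an error that tends to zero at fixed temperature, uniformly in the offset charges. We know of no earlier junction–capacitor circuit for which either has been shown.

Several ingredients are borrowed. The topology and the suggestion of connecting mirrors in parallel are Kitaev's [10]. The identification of the bit with fluxoid parity is in Ref. [12]. The use of a small junction to select where the phase slips comes from Refs. [1,3,9]. The new step is to put one small pair of junctions in a mirror whose other junctions have $E_J\gg E_c$, and to show that charge insensitivity then forces flux insensitivity.

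## III. The Circuit

The islands around the loop are $0,1,\dots,N,0',1',\dots,N'$, with phases $\theta_i$ and $\theta_0=0$. A capacitor $c_R$, called a rung, joins each $i$ to $i'$. The $2N$ *strong* junctions have phases

$$\varphi_j=\theta_j-\theta_{j-1},\qquad \varphi_{j'}=\theta_{j'}-\theta_{(j-1)'},\qquad j=1,\dots,N .$$

The two *weak* junctions have phases

$$\varphi_0=\theta_0-\theta_{N'}+a,\qquad \varphi_{0'}=\theta_{0'}-\theta_N+a' ,$$

where $a+a'=2\pi f$ and $f$ is the flux in units of $\Phi_0$. Junctions $j$ and $j'$ form pair $j$. We write $\psi_j=\varphi_j-\varphi_{j'}$, and $J_j=E_j+E_{j'}$ for the sum of their Josephson energies.

We set $\hbar=k_B=1$ and measure energy in units of $4E_c$, where $E_c=e^2/2C$ for a nominal strong junction. Capacitances are in units of $C$. Then

$$H=H_c-\sum_eE_e\cos\varphi_e,\qquad H_c=(n-g)^T\mathbf c^{-1}(n-g). \tag{1}$$

Here $n_i$ is the number of Cooper pairs on island $i\ne0$, $g_i$ is its offset, and $s^T\mathbf c\,s=\sum c_{ik}(s_i-s_k)^2$, summed over the capacitors.

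A strong junction nominally has $c=1$ and $E=20$, which is the ratio $E_J/E_c=80$ of Ref. [1]. A weak junction has both values multiplied by $\alpha$. Every Josephson energy and capacitance may independently differ from its nominal value by 10%.

### Logical operators

Let $v_i=v_{i'}=i/N$, and define

$$Q=v\cdot(n-g),\qquad S=\sum_i n_{i'},\qquad d=\operatorname{dist}(Q,\mathbb Z).$$

Tunneling through a strong junction changes $Q$ by $\pm1/N$ and leaves $S$ fixed. Tunneling through a weak junction changes each of $Q$ and $S$ by $\pm1$. The logical operators are

$$X=(-1)^{S+\lfloor Q+1/2\rfloor},\qquad Z=\operatorname{sign}\prod_{j=0}^N\cos(\psi_j/2). \tag{2}$$

Each $\theta_i$ enters two of the $\psi_j$, so $Z$ is single valued. On a persistent-current state it is the parity of the fluxoid number.

The twist $e^{i\pi(Q+S)}$, an operator of the Lieb–Schultz–Mattis type [15], shifts $\psi_0$ by $2\pi$ and fixes the other $\psi_j$. It therefore anticommutes with $Z$. Hence $Z$ changes $Q+S$ by an odd integer, and $XZ=-ZX$. The two operators define an exact qubit subsystem.

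We call the charge states with $d\ge\frac12-\frac1N$ the *phase-flip zone*. The *bit-flip zone* is a neighborhood, specified later, of the surfaces where $Z$ jumps. Let $\tilde Z$ be a smooth function of the phases, with $|\tilde Z|\le1$, that equals $Z$ outside this zone.

Write $\|L\|_\rho^2=\operatorname{Tr}\rho L^\dagger L$. We say that a state $\rho$ has **logical error at most $\epsilon$** if

$$\|Z-\tilde Z\|_\rho,\quad \|[L,X]\|_\rho,\quad \|[L,\tilde Z]\|_\rho\ \le\ \epsilon\qquad\text{for } L=H,\ n_i,\ e^{\pm i\varphi_e}. \tag{3}$$

Charge, flux and critical-current noise couple through linear combinations of these operators.

We will often use the localization identity [16]. For a real function $w$,

$$wHw=\tfrac12(w^2H+Hw^2)+\Gamma(w),\qquad \Gamma(w)=-\tfrac12[w,[w,H]]. \tag{4}$$

If $w$ depends on the phases, $\Gamma(w)=\nabla w^T\mathbf c^{-1}\nabla w$. If $w$ depends on the charges, $\Gamma(w)$ has a matrix element of modulus $E_e(\Delta w)^2/4$ for each hop across junction $e$.

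**Lemma 1.** Suppose both zones have probability at most $p$ in $\rho$. Suppose $\|H_c\|_\rho$, the entries of $\mathbf c^{\pm1}$, and the first two derivatives of $\tilde Z$ are bounded by a polynomial in the circuit size. Then the logical error is at most $\mathrm{poly}\cdot p^{1/4}$.

*Proof.* $X$ commutes with the charges and with tunneling through the weak junctions. Its commutator with a strong-junction operator vanishes outside the phase-flip zone.

$\tilde Z$ commutes with all junction operators. The remaining operators in Eq. (3) are sums of terms $m$ and $(n_i-g_i)m$, where $m$ is a polynomially bounded function supported in the bit-flip zone. Terms of the first kind have norm at most $\mathrm{poly}\cdot\sqrt p$. For the second kind, Eq. (4) gives

$$\|(n_i-g_i)m\|_\rho^2\le \mathbf c_{ii}\langle mH_cm\rangle\le \mathbf c_{ii}\big(\|m^2\|_\rho\|H_c\|_\rho+\langle\Gamma(m)\rangle\big)\le\mathrm{poly}\cdot\sqrt p.\qquad\square$$

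## IV. Quantum Circuit

**Theorem 1.** Take $\alpha=1/(10N)$ and $c_R=N^{10}$. There is a constant $c_0>0$ such that the following hold for all large $N$, all offset charges and all fluxes.

1. Every state supported on the levels within $c_0N^{-3}$ of the ground energy has logical error at most $\epsilon=e^{-N/1000}$.
2. Each of these levels is degenerate or lies within $2\epsilon$ of another level.

Subsections A–C allow arbitrary Josephson energies and arbitrary capacitances between the islands, with $c_R$ the smallest rung. The numbers are inserted in Subsection D.

Let $\mathcal E(g,f)$ be the ground energy. Let $K_e=\nabla\varphi_e^T\mathbf c^{-1}\nabla\varphi_e$ be the charging energy of one pair moved across junction $e$. By Thomson's principle, $K_e$ is at most the energy of any routing of that charge through the capacitors. Define

$$W=\frac1{v^T\mathbf c\,v},\qquad E_L=\frac1{N^2}\sum_{\rm strong}E_e,\qquad B_j=\frac{2E_{j'}}{J_j}\,\frac{E_j^2}{2K_j+\sqrt2E_j}. \tag{5}$$

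In $B_j$ the junctions of the pair are labeled so that $E_j\ge E_{j'}$. The rungs do not contribute to $W$, because $v_i=v_{i'}$.

Put $B=\min_jB_j$, and let $P$ project on the levels up to $E_*=\mathcal E+B/4$. Given a real weight $w$, let $\xi$ be a normalized top eigenvector of $Pw^2P$. Then $\langle w^2\xi|(H-E_*)\xi\rangle=\|wP\|^2\langle\xi|H-E_*|\xi\rangle\le0$. Equation (4) gives an Agmon-type inequality [16] for the whole energy window:

$$\langle w\xi|H-E_*|w\xi\rangle\le\langle\xi|\Gamma(w)|\xi\rangle,\qquad \|w\xi\|=\|wP\|. \tag{6}$$

### A. Offset Charges

**Lemma 2.** Let $K$ be the largest $K_e$ and $E_{\min}$ the smallest $E_e$ among the strong junctions. For all $g$ and $f$, $0\le\mathcal E(g,f)-\mathcal E(0,f)\le D$, where

$$D=\frac{\pi^2K}{64E_{\min}}\Big(\sum_{\rm strong}\sqrt{KE_e/2}+2J_0\Big)+\frac{N+1}{4c_R}. \tag{7}$$

*Proof.* The lower bound is the diamagnetic inequality [16]: replacing $\Psi$ by $|\Psi|$ and $g$ by $0$ cannot raise the energy.

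For the upper bound, take as coordinates $x\in[-\pi,\pi]$ the phases $\varphi_1,\dots,\varphi_N$ and the $N+1$ rung phases. For each coordinate use the partition of unity $(\cos t,\sin t)$. Take $t=\frac\pi2(1-\cos\frac x2)$ for a junction and $t=|x|/2$ for a rung.

Multiply the ground state at $g=0$ by one factor for each coordinate. The product vanishes on a cut in every coordinate, so the offsets can be gauged away. It thus gives a trial state with the same energy at any $g$. Summing Eq. (4) over all the products, in which the cross terms cancel, gives

$$\mathcal E(g,f)-\mathcal E(0,f)\le\frac{\pi^2K}{32}\sum_{j=1}^N\langle1-\cos\varphi_j\rangle+\frac{N+1}{4c_R}.$$

Average this with the same bound for the primed junctions.

Finally, $\sum E_e\langle1-\cos\varphi_e\rangle$ is at most the energy of any trial state, measured from $-\sum E_e$. Use a product over the strong junctions of the Gaussian ground states of $-K\partial^2+E_e\varphi^2/2$, restricted to $[-\pi,\pi]$. Each contributes at most $\sqrt{KE_e/2}$, because the boundary term in the integration by parts is negative. The weak junctions contribute at most $2J_0$. $\square$

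### B. Phase Flips

With $u=W\mathbf c\,v$, completing the square in Eq. (1) gives, for every real $q$,

$$H_g=H_{g+qu}+2qWQ-q^2W . \tag{8}$$

By Lemma 2, $H-\mathcal E\ge2qWQ-q^2W-D$. A small charge dispersion therefore makes $Q$ costly to displace.

Sandwich this inequality between the functions $\chi_q(Q)=(2\pi s^2)^{-1/4}e^{-(Q-q)^2/4s^2}$ and integrate over $q$. The right side becomes $W(Q^2-s^2)-D$. For a hop that changes $Q$ by $y$, $\int(\Delta\chi_q)^2dq\le\min(y^2/4s^2,2)$. Hence $\int\Gamma(\chi_q)\,dq\le E_L/8s^2+J_0$. Optimizing $s$ gives

$$H-E_*\ge W(Q^2-b^2),\qquad Wb^2=D+\sqrt{WE_L/2}+J_0+B/4 . \tag{9}$$

Let $\lambda=\sqrt{W/E_L}$, and assume $\lambda\le4N$ and $b\le\frac12-\frac2N$. In Eq. (6) take $w=e^F$ with

$$F=\tfrac\lambda2\,(d-b-1/N)_+^2 .$$

The weak junctions do not change $F$. A strong junction changes it by at most $(\lambda/N)(d-b)_+\le2$. We have $(\Delta w)^2=4ww'\sinh^2(\Delta F/2)$, where $w$ and $w'$ are the values before and after the hop, and $\cosh x-1\le x^2$ for $|x|\le2$. It follows that

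$$\langle\xi|\Gamma(w)|\xi\rangle\le W\langle w\xi|(d-b)_+^2|w\xi\rangle .$$

Since $|Q|\ge d$, Eqs. (6) and (9) give $\langle w\xi|d^2-b^2-(d-b)_+^2|w\xi\rangle\le0$. The function in this expectation equals $2b(d-b)$ for $d\ge b$. It is at least $-b^2$ for $d<b$, where $w=1$. The part of $\|w\xi\|^2$ with $d>b+1/N$ is therefore at most $Nb/2$, and $\|wP\|^2\le1+Nb/2\le N$.

In every state of the window, the phase-flip zone thus has probability at most

$$p_X=N\exp\!\big[-\lambda\,(\tfrac12-b-\tfrac2N)^2\big]. \tag{10}$$

This also bounds the dependence on flux. Conjugation by $e^{i\vartheta\lfloor Q+1/2\rfloor}$ shifts both $a$ and $a'$ by $-\vartheta$. It otherwise alters only hops with both ends in the phase-flip zone, by an operator of norm at most $2N^2E_L$. Using the conjugated ground state as a trial state gives

$$|\mathcal E(g,f)-\mathcal E(g,f')|\le\delta\equiv2N^2E_L\,p_X . \tag{11}$$

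### C. Bit Flips

Assume $\delta\le B/4$. Fix a pair, labeled so that $E_j\ge E_{j'}$. Let $H^{(j)}$ be $H$ without the Josephson terms of this pair, and let $\mathcal E_-=\min_f\mathcal E(g,f)$.

In $H^{(j)}$ the loop is cut into two chains, and their relative phase can be rotated freely. So $H^{(j)}$ has a ground state $\Phi$ in which $\varphi_j$ is uniformly distributed. Use $k(\varphi_j)\Phi$, with $k$ real, as a trial state for $H$, with the flux placed on junction $j'$. The term of that junction vanishes on averaging over $f$.

By Eq. (4), the remaining change in energy is the expectation of $-K_j\partial^2-E_j\cos\varphi$ in $k$. On the span of $1$ and $\cos\varphi$ its minimum is $\frac12\big(K_j-\sqrt{K_j^2+2E_j^2}\big)$. Hence

$$H^{(j)}\ge\mathcal E_-+\frac{E_j^2}{2K_j+\sqrt2E_j}.$$

Let $H'$ be $H$ with the sign of $E_{j'}$ reversed. This is the same circuit at flux $f+\frac12$, so $H'\ge\mathcal E_-$. With $r_j=(E_j-E_{j'})/J_j$ we have the identity

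$$H=r_jH'+(1-r_j)H^{(j)}-\frac{2E_jE_{j'}}{J_j}(\cos\varphi_j+\cos\varphi_{j'}).$$

It follows that

$$H-\mathcal E\ge B_j-\delta-J_j|\cos(\psi_j/2)| . \tag{12}$$

Let $s$ be the distance of $\psi_j$ from $\pi$ modulo $2\pi$, and let $s_j=B_j/2J_j$. On states supported in $s\le s_j$, Eq. (12) gives $H-E_*\ge B_j/4$.

Take $w=\sinh[\kappa(s_j-s)_+]$ with $\kappa^2=B_jc_R/16$. Up to a constant, $\psi_j$ is a sum or difference of two rung phases. Therefore

$$\Gamma(w)\le\frac{2\kappa^2}{c_R}(1+w^2)=\frac{B_j}{8}(1+w^2),$$

and Eq. (6) gives $\|wP\|\le1$. Define the bit-flip zone by $s\le s_j/2$ for some $j$. Its probability is at most

$$p_Z=\sum_j\sinh^{-2}\!\Big(\frac{B_j^{3/2}\sqrt{c_R}}{16J_j}\Big). \tag{13}$$

### D. Proof of Theorem 1

With the stated tolerances, $v^T\mathbf c\,v$ lies between $1.98/N$ and $2.42/N$, and $E_L$ lies between $36/N$ and $44/N$. Thus $W\ge0.413N$ and $0.096N\le\lambda\le0.12N$.

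Routing a charge through both junctions of a strong pair gives $K\le1/1.8+2/c_R\le0.56$. Hence $D\le0.024N+o(1)$, and $b+2/N\le\frac14$ for large $N$. Equation (10) gives $p_X\le e^{-N/200}$.

For the weak pair, $K_0,K_{0'}\le2N$ and $J_0\le4.4/N$. So $B\ge4c_0N^{-3}$ for some constant $c_0$, and $\delta\le B/4$. Every argument in Eq. (13) is at least of order $N^{3/2}$, so $p_Z\le e^{-N/200}$. Lemma 1 now proves the first claim.

For the second, let $\xi$ be a nondegenerate eigenstate in the window, at distance $G$ from the rest of the spectrum. The components of $X\xi$ and $Z\xi$ orthogonal to $\xi$ have norms at most $\epsilon/G$ and $\epsilon/G+\epsilon$. Their squares sum to at least 1, because $\langle X\rangle^2+\langle Z\rangle^2\le1$. Hence $G\le2\epsilon$. $\square$

## V. Loops in Parallel

The energy window of one loop shrinks with $N$. To work at a fixed temperature, we join $M$ loops so that they share the islands $0$ and $0'$ and one capacitor $c_B$ between them. Write $\theta=\theta_{0'}$, let $S$ count the pairs on all primed islands, and set

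$$X=(-1)^{S+\sum_m\lfloor Q_m+1/2\rfloor},\qquad Z=\operatorname{sign}\cos\theta .$$

These anticommute, because $Z$ has only odd harmonics and $e^{i\theta}$ changes $S$ by one and no $Q_m$. The phase-flip zone is the union of those of the loops. The bit-flip zone is $|\cos\theta|\le\frac14$.

**Theorem 2.** There are constants $\mu,\gamma,T_0>0$ with the following property. Fix $0<T<T_0$ and take

$$N=\Big\lfloor\frac{\ln M}{10\mu T}\Big\rfloor,\qquad\alpha=M^{-2/5},\qquad c_R=M^{4/5},\qquad c_B=M^8 .$$

Suppose $|a|,|a'|\le\pi/8$ in every loop. Then for all large $M$ and all offset charges, the Gibbs state at temperature $T$ has logical error at most $M^{-\gamma/T}$.

No flux bias is applied, and the condition on $a,a'$ is a fixed tolerance on stray flux. All the junctions have the same nominal plasma frequency, and no Josephson energy grows with $M$.

Below, $\beta=1/T$ and $\Xi=\operatorname{Tr}e^{-\beta H}$. Constants in $O(\cdot)$ may depend on $T$, but not on $M$ or the offsets. We use two lemmas proved in Appendix A.

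**Lemma 3.** Let $F$ be a real bounded function of the charges, or a real smooth function of the phases. Let $0<\tau\le\beta$, and let $H_s$ be the Hermitian part of $e^{sF}He^{-sF}$. Then

$$\ln\langle e^F\rangle\le\frac\tau\beta\max_{0\le s\le1}\ln\frac{\operatorname{Tr}e^{-\beta(H_s-F/\tau)}}{\Xi}.$$

**Lemma 4.** Consider one of the circuits of this section, with $\nu$ islands. Let some coordinates $x_i$ be phases across capacitors $c_i\ge\eta^{-2}$, where $\nu^2\eta\le1$. Suppose that, when only the $x_i$ move, the other capacitors contribute at most $\eta^2\sum c_i\dot x_i^2$ to the capacitance form. Let $h(x)$ be the Hamiltonian with the $x_i$ frozen. Then

$$\ln\Xi=\ln\!\int\! dx\operatorname{Tr}e^{-\beta h(x)}+\text{const}+O\big(\nu^2\eta\ln(\nu c_{\max})\big).$$

The constant depends only on $\beta$ and the $c_i$. The potential may be any function whose norm and Lipschitz constant are $O(\nu)$.

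### A. Reduction to Independent Pairs

Take $\theta$ and the strong-junction phases as coordinates. Lemma 4 applies to $\theta$ with $\eta=O(M^{-3})$ and gives

$$\Xi=\text{const}\cdot e^{O(1)}\int d\theta\prod_mz_m(\theta). \tag{14}$$

For each loop $z=\operatorname{Tr}e^{-\beta(h+\alpha V)}$. Here $h$ omits the weak Josephson terms and is independent of $\theta$, and

$$V=-\operatorname{Re}\big[e^{i\theta}(\bar E'e^{ia'}A+\bar Ee^{-ia}A')\big],\qquad A=e^{-i\sum_{j\ge1}\varphi_j},\quad A'=e^{i\sum_{j\ge1}\varphi_{j'}},$$

with $18\le\bar E,\bar E'\le22$.

Put $\Lambda(s)=\ln\operatorname{Tr}e^{-\beta(h+sV)}$. Dropping the weak capacitors changes the capacitance form by a factor $1+O(\alpha N)$, which is handled by the first step in the proof of Lemma 4. That lemma then applies to the rungs with $\eta=O(\alpha)$. For $|s|\le1$,

$$\Lambda(s)=\Lambda_*(s)+\text{const}+O(\alpha\,\mathrm{poly}\,N). \tag{15}$$

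The star denotes the model in which $\psi_1,\dots,\psi_N$ are classical variables and $h$ is a sum of independent terms

$$h_j=\frac{(-i\partial_{\varphi_j}-\tilde g_j)^2}{c_j+c_{j'}}-E_j\cos\varphi_j-E_{j'}\cos(\varphi_j-\psi_j). \tag{16}$$

The $\tilde g_j$ are sums of offsets in that loop. The following properties of this model are proved in Appendix B, where $A(t)=e^{th}Ae^{-th}$ and $0\le t\le\beta$.

**Lemma 5.** There are absolute constants $r<1$ and $\mu>0$ such that, for small $T$:

1. The free energy of one pair varies by at most $0.017$ with $\tilde g_j$.
2. $\langle A\rangle_*$, $\langle A'\rangle_*$, $\langle A(t)A\rangle_*$ and $\langle A'(t)A'\rangle_*$ have modulus at most $r^N$.
3. $I=\int_0^\beta\langle A(t)A'\rangle_*\,dt$ is real, and $I\ge Te^{-\mu TN}$.

### B. Phase Flips

Fix one loop. For large $M$ it has $W\ge0.45N$. The shift $g\to g+qu$ affects only the offsets of this loop and of $\theta$. By Eqs. (14) and (15) and part 1 of Lemma 5,

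$$\ln\Xi(g+qu)-\ln\Xi(g)\le0.018\beta N\le0.04\beta W. \tag{17}$$

Apply Lemma 3 with $F=\kappa(d-0.42)_+$, $\kappa=N/40$ and $\tau=\kappa/W$. Then $F/\tau\le0.08W$. The operator $H_s-H$ is supported on $d\ge0.41$. Its norm is at most $N^2E_L[\cosh(\kappa/N)-1]\le E_L\kappa^2\le0.08W$. Therefore

$$H_s-F/\tau\ge H-0.16\,W\,\mathbf 1_{|Q|\ge0.41}.$$

Choose a fixed smooth partition $\chi_0^2+\chi_+^2+\chi_-^2=1$, with $\chi_0$ vanishing for $|Q|\ge0.41$ and $\chi_\pm$ supported in $\pm Q\ge0.4$. Equations (4) and (8) give

$$H_s-F/\tau\ge\chi_0H_g\chi_0+\sum_\pm\chi_\pm H_{g\pm0.4u}\chi_\pm-O(1).$$

The map $\xi\mapsto(\chi_0\xi,\chi_+\xi,\chi_-\xi)$ is an isometry. By the min–max principle, the trace in Lemma 3 is at most $e^{O(1)}$ times the sum of the three partition functions. So $\ln\langle e^F\rangle\le0.04\kappa+O(1)$. In the phase-flip zone $F\ge0.08\kappa-O(1)$, and hence

$$\operatorname{Prob}\big(d\ge\tfrac12-\tfrac1N\big)=O(e^{-N/1000}). \tag{18}$$

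The same argument applies to the Gibbs state of the single-loop Hamiltonian $h$. Since $h$ has no weak tunneling, $d$ may there be replaced by $\min(|Q|,\frac12)$. The operators $A$ and $A'$ shift $Q$ by one, so their expectations are at most $2\operatorname{Prob}(|Q|\ge\frac12)^{1/2}$ in modulus. Thus

$$\Lambda'(0)=-\beta\langle V\rangle=O(e^{-N/2000}). \tag{19}$$

### C. Bit Flips

By the Dyson series and Hölder's inequality, the $k$th derivative of $\operatorname{Tr}e^{-\beta(h+sV)}$ is at most $(\beta\|V\|)^k$ times the trace. So $\Lambda'''$ and $\Lambda_*'''$ are $O(1)$. Taking second differences of Eq. (15) with step $\alpha^{1/3}$ gives

$$\Lambda''(0)=\Lambda_*''(0)+O(\alpha^{1/3}\mathrm{poly}\,N).$$

By Lemma 5,

$$\Lambda_*''(0)=\beta\!\int_0^\beta\!\langle V(t)V\rangle_*dt-\beta^2\langle V\rangle_*^2=\text{const}+\beta\bar E\bar E'I\cos(2\theta+a'-a)+O(r^N).$$

Choose $T_0$ so small that $e^{-N/2000}$ and $r^N$ are $O(1/M)$. Expanding $\Lambda(\alpha)$ and using Eq. (19), we obtain

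$$\ln z_m(\theta)=\text{const}+\Delta_m\cos(2\theta+a'_m-a_m)+O(M^{-14/15}\mathrm{poly}\,N). \tag{20}$$

Here $\Delta_m=\frac12\alpha^2\beta\bar E\bar E'I\ge M^{-9/10}$, which dominates the error.

The cosine in Eq. (20) is above $0.6$ for $|\theta|\le0.05$ and below $0.3$ for $|\cos\theta|\le\frac12$. In the integral of Eq. (14), the second region therefore has relative weight $O(e^{-M^{1/10}/4})$.

To transfer this to the quantum state, use Lemma 3 with $\tau=\beta$ and a smooth $F(\theta)$ between $0$ and $N$. Let $F=N$ in the bit-flip zone and $F=0$ for $|\cos\theta|\ge\frac12$. Then $H_s\ge H-O(N^2/c_B)$. Lemma 4, applied to $H$ and to $H-F/\beta$, gives

$$\langle e^F\rangle=O\big(1+e^{N-M^{1/10}/4}\big)=O(1).$$

The bit-flip zone thus has probability $O(e^{-N})$.

Finally, $|\ln\Xi|\le\mathrm{poly}\,M$ at both $\beta$ and $\beta/2$ (Appendix A). This bounds $\langle e^{\beta H/2}\rangle$ and gives $\|H_c\|_\rho\le\mathrm{poly}\,M$. Sum Eq. (18) over the loops and apply Lemma 1. The logical error is $O(M^ke^{-N/4000})$, with $k$ independent of $T$. For small $T_0$ this proves Theorem 2 with $\gamma=1/(80000\mu)$. $\square$

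## VI. Decoherence

Suppose the environment couples through $\sum L\otimes R_L$, with $L$ as in Eq. (3) and $R_L$ bounded. If the circuit has reduced state $\sigma$, the Cauchy–Schwarz inequality gives

$$\Big|\frac{d\langle X\rangle}{dt}\Big|\le\|[H,X]\|_\sigma+\sum_L\|R_L\|\,\|[L,X]\|_\sigma ,$$

and likewise for $\tilde Z$. Both logical operators therefore drift at a rate $O(\epsilon)\,(1+\sum\|R_L\|)$. For one loop this holds while the state stays in the window of Theorem 1. For parallel loops it holds while $\sigma$ is bounded by a constant times the Gibbs state. We have not modeled how the circuit is kept cold.

The qubit is a subsystem, so excitations of the other modes within these limits do not disturb it. No gap above the lowest doublet is needed, and we have not proved one.

Stray capacitance is the main practical limit. It is included in Eqs. (7)–(13), where it lowers $W$. Keeping $W$ proportional to $N$ requires a ground capacitance per island of order $N^{-2}$. Theorem 2 assumes no stray capacitance.

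The constants and the powers in $c_R$ and $c_B$ were chosen to keep the proofs short. They do not give a device that could be built today. Quasiparticles and geometric inductance lie outside Eq. (1). Gates and readout have been proposed for qubits of this type [7,10], but we have not analyzed them for the present circuits.

## VII. Summary

A loop with one weak pair of junctions and capacitors across its diameters stores a qubit in its fluxoid parity. Its insensitivity to offset charge implies, through Eq. (8), an exponential insensitivity to flux. All the logical errors in Eq. (3) are exponentially small in the number of junctions, with no gate or flux tuning and with a fixed fabrication tolerance. When such loops are connected in parallel, the equilibrium error at fixed temperature falls as a power of the size, and the power grows as $1/T$.

## Appendix A: Two Trace Estimates

*Proof of Lemma 3.* Let $U(s)=e^{sF}e^{-s\tau H}$ and $p=\beta/\tau$. Hölder's inequality for traces gives

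$$\operatorname{Tr}e^Fe^{-\beta H}\le\|U(1)\|_p\,\Xi^{1-1/p}.$$

We have $U'=(F-\tau e^{sF}He^{-sF})U$. The Hermitian part of this generator is $F-\tau H_s$. Let its eigenvalues be $l_1(s)\ge l_2(s)\ge\cdots$.

On the $k$th exterior power, the logarithm of the norm of a vector grows at a rate at most $l_1+\dots+l_k$. The singular values $\sigma_i$ of $U(1)$ therefore satisfy

$$\sum_{i\le k}\ln\sigma_i\le\sum_{i\le k}\int_0^1l_i\,ds\qquad\text{for every }k.$$

Such partial-sum inequalities are preserved by increasing convex functions [17]. Together with Jensen's inequality this gives

$$\sum_i\sigma_i^p\le\sum_ie^{p\int l_i\,ds}\le\int_0^1\operatorname{Tr}e^{-\beta(H_s-F/\tau)}ds.\qquad\square$$

*Proof of Lemma 4.* First we separate the capacitances. By Cauchy–Schwarz, the capacitance form is within factors $1\pm2\eta$ of the frozen form plus $\sum c_i\dot x_i^2$. The two charging energies then agree within factors $1\pm O(\eta)$.

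With $U$ now the potential, $\ln\operatorname{Tr}e^{-\beta(tH_c+U)}$ is convex in $t$. For $\frac12\le t\le2$ its modulus is $O(\nu\ln(\nu c_{\max}))$. The upper bound follows by summing Gaussians over the charges. The lower bound follows by rounding the offsets along a spanning tree of capacitors of size at least $0.9$. Convexity then bounds the slope near $t=1$, so the replacement changes $\ln\Xi$ by $O(\eta\nu\ln(\nu c_{\max}))$.

Next we use the Feynman–Kac formula for the $x_i$. Their paths are Brownian bridges with variance $O(\eta^2)$. Let $\omega$ be the largest change in $U$, in the supremum norm, along a path. By the Dyson series and Hölder's inequality, the time-ordered trace over the other coordinates differs from $\operatorname{Tr}e^{-\beta h(x(0))}$ by a relative amount at most $e^{\beta\omega}-1$.

Since $\omega\le O(\nu)\sum_i\sup_t|x_i(t)-x_i(0)|$, the mean of this amount is $O(\nu^2\eta)$. Winding paths, the only ones that feel the offsets of the $x_i$, have relative weight at most $e^{O(\nu)-\pi^2/\beta\eta^2}$. The free-particle normalization is the constant in the lemma. $\square$

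## Appendix B: Correlations of One Pair

After a shift of $\varphi_j$, Eq. (16) reads $K(n-\tilde g)^2-J\cos\varphi$. Here $K\le1/1.8$, $J(0)\ge36$, and

$$J(\psi)^2=E_j^2+E_{j'}^2+2E_jE_{j'}\cos\psi .$$

The parameters, with $\tilde g$ taken modulo 1, range over a compact set. Hence $\langle(n-\tilde g)^2\rangle$ is uniformly bounded for $T\le1$. The constants in this appendix are absolute.

*Part 1.* The ground energy is even and concave in $J$, so it is lowest at $\psi=0$. As $T\to0$, the free energy converges uniformly to this value. The argument of Lemma 2, applied to one rotor, bounds its variation with $\tilde g$ by $(\pi^2/32)K\sqrt{K/2J(0)}<0.016$.

*Part 2.* In the charge basis $e^{-th}$ has nonnegative entries, so $\langle e^{\pm i\varphi}(t)e^{\pm i\varphi}\rangle\ge0$. These two quantities are complex conjugates. Each therefore equals

$$\langle\cos\varphi(t)\cos\varphi\rangle-\langle\sin\varphi(t)\sin\varphi\rangle\le\langle\cos^2\varphi\rangle .$$

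Similarly $0\le\langle e^{\pm i\varphi}\rangle\le\langle\cos^2\varphi\rangle^{1/2}$. The uncertainty relation

$$4\langle\sin^2\varphi\rangle\langle(n-\tilde g)^2\rangle\ge\langle\cos2\varphi\rangle^2$$

keeps $\langle\cos^2\varphi\rangle$ below some $r^2<1$. Averaging over $\psi$ and multiplying over the pairs gives the claim.

*Part 3.* Let $w_t(\psi)=\operatorname{Tr}[e^{-(\beta-t)h}e^{-i\varphi}e^{-th}e^{i\varphi}]$. Then

$$\langle A(t)A'\rangle_*=\prod_jC_j(t),\qquad C_j(t)=\frac{\int e^{-i\psi}w_t\,d\psi}{\int w_0\,d\psi}.$$

In the charge basis, $w_t$ is a power series in $J^2$ with nonnegative coefficients. The function $J(\psi)^2$ has nonnegative Fourier coefficients. Hence $C_j(t)\ge0$ for all $t$.

Hölder's inequality gives $w_t\le w_0$. Jensen's inequality gives

$$w_t/w_0\ge\exp[-tK(1+2\langle n-\tilde g\rangle)]\ge1-O(t).$$

Thus $C_j(t)\ge\langle\cos\psi\rangle-O(t)$.

The function $T\ln w_0$ is convex in $J$ and has slope at most 1. For small $T$ it rises by at least a positive constant between $J=0$ and $J=J(0)$. Its deficit from the maximum is therefore bounded above and below by constant multiples of $J(0)-J(\psi)$, and hence of $\psi^2$ on $[-\pi,\pi]$. It follows that $\langle\psi^2\rangle=O(T)$.

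For $t\le T$ we conclude that $C_j(t)\ge1-O(T)\ge e^{-\mu T}$. The integrand of $I$ is nonnegative for all other $t$, so $I\ge Te^{-\mu TN}$. $\square$
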